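\documentclass[11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\T}{\mathsf{T}}

\title{Q-ball dynamics beyond the Hartree approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Simulations of Q-balls in the inhomogeneous Hartree approximation show charge moving periodically between the mean field and the quantum modes. Whether the full quantum theory does the same has been an open question. We answer it for the regularized sextic model, when the parameter $\alpha$ that controls the classical limit is small. For a classically stable Q-ball, we obtain the equal-time correlators of the full theory in closed form, with an error $O(\alpha(1+t))$. The mean-field charge decays monotonically on the time scale $\alpha^{-1/2}$, while the Q-ball stays intact. We also reduce the Hartree equations to a quartic oscillator for the zero modes. For thick-wall Q-balls in 2+1D this gives a charge exchange with an explicit period of order $\alpha^{-1/4}$ and amplitude of order $\alpha^{1/2}$, while for thin-wall Q-balls it gives a runaway. Both effects are absent from the full theory, and are therefore artefacts of the approximation in this regime.}

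\begin{document}
\maketitle

\section{Introduction}

Q-balls are localized solutions of scalar field theories that rotate in field space and owe their stability to a Noether charge \cite{FLS,Coleman}. Their classical properties are well understood (see \cite{Zhou} for a review), and one-loop energies and linearized modes have been computed \cite{Graham,Evslin}. Much less is known about their quantum evolution in real time. The main tool has been the inhomogeneous Hartree approximation \cite{SSV,BH}, in which the state is kept Gaussian and its mean and covariance are evolved together.

Tranberg and Weir applied this method to the sextic model in 3+1D, and saw charge pass between the mean field and the quantum modes \cite{TW}. Xie, Saffin, Tranberg and Zhou studied the effect in 2+1D \cite{XSTZ}. They found a periodic exchange, measured its period, and showed that it weakens when the Q-ball amplitude is scaled up by a factor $\alpha^{-1/2}$. Su, Xie and Zhou have recently found the same exchange in the Friedberg-Lee-Sirlin model \cite{SXZ}. All these results are numerical and lie within the Hartree approximation. The review \cite{Zhou} leaves open whether the exchange is a real quantum effect or an artefact.

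In this paper we decide the question for small $\alpha$ at fixed cutoff, using the Hamiltonian, renormalization and initial state of \cite{XSTZ}. There are three results.
\begin{enumerate}
\item In the full theory the Q-ball evolves into a Gaussian distribution of phases and positions, up to an error $O(\alpha(1+t))$. Within this error the mean-field charge only decreases (Theorem \ref{th:exact}).
\item If the Q-ball minimizes the energy at fixed charge, it survives for all times. The mean-field charge is $O(\alpha^{1/3})$ on average over every sufficiently long time window (Theorem \ref{th:late}).
\item At times of order $\alpha^{-1/4}$ the Hartree equations reduce to a quartic oscillator (Theorem \ref{th:hartree}). This produces the periodic exchange and fixes its period and amplitude. The amplitude is parametrically larger than any return of charge that the first result allows.
\end{enumerate}

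The mechanism behind the first result is familiar from other systems. It is phase diffusion in Bose condensates \cite{WWG,LY}, and the spreading of phase and position for optical solitons \cite{LH}. It is also known that Gaussian approximations give a Goldstone mode a spurious gap \cite{HM} and have difficulty with phase diffusion \cite{PG,VW}. Our proofs use the energy-charge method of classical stability theory \cite{GSS} and an Egorov-type argument, in the tradition of \cite{Hepp,BGP,BR}. What is added here is a controlled solution of both the full and the Hartree dynamics of a Q-ball, on time scales long enough to tell them apart.

Section \ref{sec:model} sets up the model, the Hartree equations and the zero modes. Section \ref{sec:full} treats the full quantum theory. Section \ref{sec:hartree} treats the Hartree approximation and compares the two. We conclude in Section \ref{sec:summary}.

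\section{Model and setup}
\label{sec:model}

We first specify the classical solutions to be considered, and then the two quantum evolutions to be compared.

\subsection{Classical Q-balls}

Let $\phi=(\phi_1,\phi_2)$ be the real components of a complex scalar in $d$ space dimensions, with momenta $\pi$ and Hamiltonian
\begin{equation}
H=\int d^dx\left[\tfrac12\pi^2+\tfrac12(\nabla\phi)^2+\tfrac12m^2\phi^2-\tfrac14\lambda\phi^4+\tfrac16g\phi^6\right].
\end{equation}
We take $\lambda,g>0$ and $\omega_-^2\equiv m^2-3\lambda^2/(16g)>0$. The fiducial model of \cite{XSTZ} has $d=2$, $m=\lambda=1$ and $g=3/8$. We work in a periodic cubic box, with either of two regularizations:
\begin{itemize}
\item[(L)] a finite lattice, as in \cite{XSTZ};
\item[(F)] a Fourier cutoff $|k_i|\le\Lambda$, which preserves continuous translations.
\end{itemize}
A fine lattice pins a Q-ball only very weakly, so (F) is the natural idealization of such a lattice.

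The continuous symmetries form a torus $\mathbb G$, with commuting generators $T_a$ and charges
\begin{equation}
Q_a=\int d^dx\,\pi\cdot T_a\phi,\qquad T_0(\phi_1,\phi_2)=(\phi_2,-\phi_1),\qquad T_i=-\partial_i .
\end{equation}
Here $a=0$ in case (L) and $a=0,\dots,d$ in case (F). The $U(1)$ charge is $Q\equiv Q_0$.

A Q-ball is a solution $\phi_1+i\phi_2=f(\mathbf x)e^{-i\omega t}$ with $f$ real and $\omega>0$. It has energy $E$, charge $q=\omega\int f^2$ and zero momentum. With $\kappa^2=m^2-\omega^2$, its perturbations are governed by
\begin{equation}
L_+=-\nabla^2+\kappa^2-3\lambda f^2+5gf^4,\qquad L_-=-\nabla^2+\kappa^2-\lambda f^2+gf^4,
\end{equation}
projected onto the retained modes in case (F). Throughout, we assume the usual conditions for classical stability \cite{GSS}, in non-degenerate form.
\begin{itemize}
\item[(S1)] $L_-\ge0$, with kernel spanned by $f$. The operator $L_+$ has exactly one negative eigenvalue. Its kernel is trivial in case (L) and is spanned by the $\partial_if$ in case (F).
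\item[(S2)] $dq/d\omega<0$. We write $\mu=d\omega/dq$.
\item[(S3)] Only the identity of $\mathbb G$ fixes the Q-ball. In case (F), $f$ is invariant under reflections and permutations of the axes.
\end{itemize}

These conditions are met in the cases of interest. In the continuum with $d=2,3$, the positive radial profile is unique and $L_\pm$ have the stated kernels for all $\omega_-<\omega<m$ \cite{LRN}. The number of negative eigenvalues of $L_+$ is then constant along the branch, and it equals one in the thick-wall limit $\omega\to m$. Thus (S2) is the only restriction.

The conditions pass from the continuum to case (F) when first the box and then $\Lambda$ are taken large. Indeed, the periodized profile solves the field equation up to an error that is exponentially small in the box size. The eigenvalues of its $L_\pm$ below $\kappa^2$ converge, with multiplicity, to those on $\mathbb R^d$. Hence $L_+$ is uniformly invertible on even functions, and the contraction principle gives an exact solution nearby. The same argument applies to the Fourier truncation as $\Lambda\to\infty$. One eigenvalue of $L_-$ and $d$ eigenvalues of $L_+$ approach zero, and the symmetries force exactly these to vanish. The coefficients defined below likewise tend to their continuum values.

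For an example in case (L), switch off the coupling between sites and occupy one site with a small $f$. Then $L_-=0$ and $L_+=4gf^4-2\lambda f^2<0$ on that site, $L_\pm=\kappa^2>0$ elsewhere, and $dq/d\omega<0$. By the implicit function theorem, (S1)--(S3) persist on a sufficiently coarse lattice.

\subsection{Renormalization and the classical limit}

The scaling $\lambda\to\alpha\lambda$, $g\to\alpha^2g$, $\phi\to\phi/\sqrt\alpha$ of \cite{XSTZ} multiplies the action by $1/\alpha$. We therefore keep $H$ and $f$ fixed and set $\hbar=\alpha$. The Q-ball then carries $q/\alpha$ units of charge. In what follows $\alpha$ is small. Constants denoted $c$, $C$ or $O(\cdot)$ may depend on the regularization and on the Q-ball, but not on $\alpha$ or $t$.

Let $\Omega=\sqrt{m^2-\nabla^2}$, and use the phase-space coordinates $z=(\Omega^{1/2}\phi,\Omega^{-1/2}\pi)\in\mathbb R^{2\mathcal N}$. With $J$ the standard symplectic matrix and primes denoting derivatives in $z$,
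\begin{equation}
\dot z=JH'(z),\qquad[\hat z_j,\hat z_k]=i\alpha J_{jk}.
\end{equation}
The generators $T_a=JQ_a''$ are antisymmetric and commute with $J$. We write $z_0$ for the Q-ball at $t=0$.

The coherent state $|z\ran$ is the free vacuum displaced to $z$, and has covariance matrix $\alpha/2$ times the identity. The operators $U(\theta)=\exp(-i\theta\cdot\hat Q/\alpha)$ satisfy $U(\theta)|z\ran=|e^{\theta\cdot T}z\ran$. As in \cite{XSTZ}, the initial state is $|z_0\ran$.

The bare parameters of \cite{XSTZ} obey $\lambda=\lambda_b-12gG_0$ and $m^2=m_b^2-4\lambda_bG_0+24gG_0^2$, where $G_0$ is the vacuum variance of $\phi_1(\mathbf x)$. This prescription is normal ordering, so up to a constant $\hat H={:}H{:}$. The full evolution is $e^{-it\hat H/\alpha}$.

The mean field is $\Phi=\lan\hat\phi\ran$. The conserved charge splits into a mean-field part and a part carried by the quantum modes:
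\begin{equation}
Q_\Phi(t)=Q(\lan\hat z(t)\ran),\qquad Q_G(t)=q-Q_\Phi(t).
\end{equation}

\subsection{The inhomogeneous Hartree approximation}

The Hartree approximation closes the equations for the one- and two-point functions by Wick's theorem. Let $z$ be the mean and $YY^\T$ the symmetrized covariance, where the columns of the square matrix $Y$ are the real mode functions. In the frame rotating with frequency $\omega$, the Hamiltonian is $K=H-\omega Q$. The equations of \cite{TW,XSTZ}, for an infinite ensemble, are
\begin{equation}
\label{eq:hartree}
\dot z=J\mathcal K',\qquad\dot Y=J\mathcal K''Y,\qquad
\mathcal K=e^{\frac12\Gamma_{jk}\partial_j\partial_k}K(z),\qquad\Gamma=YY^\T-\frac\alpha2 .
\end{equation}
The derivatives are taken at fixed $\Gamma$, and the subtraction in $\Gamma$ accounts for the counterterms. Initially $z=z_0$ and $Y=\sqrt{\alpha/2}$ times the identity. Invariance under $\mathbb G$ gives the conservation laws
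\begin{equation}
\label{eq:cons}
Q_a(z)+\tfrac12\tr(Q_a''YY^\T)=Q_a(z_0).
\end{equation}
For $a=0$, the second term is the Hartree value $Q_G^{\rm H}$ of $Q_G$.

\subsection{Zero modes}
\label{sec:zero}

The Q-ball is a critical point of $K$. Its Hessian $L=K''(z_0)$ is the quadratic form
\begin{equation}
\label{eq:L}
v\cdot Lv=\|\delta\pi-\omega T_0\delta\phi\|^2+\lan\delta\phi_1,L_+\delta\phi_1\ran+\lan\delta\phi_2,L_-\delta\phi_2\ran .
\end{equation}
From here on, $Q_a'$ is evaluated at $z_0$. By (S1), $L$ has one negative eigenvalue, and its kernel is spanned by the vectors $e_a=T_az_0=JQ_a'$.

Differentiating the field equation gives $L\partial_\omega z_0=Q'$, so that $\partial_\omega z_0\cdot L\partial_\omega z_0=dq/d\omega<0$. It follows that $L\ge0$ on the hyperplane $Q'\cdot v=0$, where it vanishes only on $\ker L$.

Since the charges commute, $Q_a'\cdot e_b=0$, and we can solve $Ly_a=Q_a'$. The matrix $Q_a'\cdot y_b$ is diagonal by reflection symmetry. Its first entry is $1/\mu$, and the others are positive by the previous paragraph. After rescaling the $y_a$, we obtain vectors $n_a$ with
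\begin{equation}
JLe_a=0,\qquad JLn_a=\mu_ae_a,\qquad Q_a'\cdot n_b=\delta_{ab}.
\end{equation}
Here $\mu_0=\mu<0$ and $\mu_i=\mu_P>0$. In the continuum, Lorentz invariance gives $\mu_P=1/E$.

The $e_a$ and $n_a$ span a symplectic subspace. Its symplectic complement $\mathcal V$ contains all the oscillating modes. On $\mathcal V$ the $Q_a'$ vanish and $L$ is positive definite. Hence $JL$ preserves $\mathcal V$ and is invertible there, and $e^{tJL}$ is bounded on $\mathcal V$ uniformly in $t$. We set $\mathcal S=\mathrm{span}\{n_a\}\oplus\mathcal V$.

In the initial state the charges are uncorrelated, with variances $\alpha\sigma_a^2$, where $\sigma_a^2=|Q_a'|^2/2$. Explicitly, with $\sigma_Q=\sigma_0$ and $\sigma_P=\sigma_i$,
\begin{equation}
\sigma_Q^2=\tfrac12\lan f,(\Omega+\omega^2\Omega^{-1})f\ran,\qquad
\sigma_P^2=\tfrac12\lan\partial_1f,(\Omega+\omega^2\Omega^{-1})\partial_1f\ran .
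\end{equation}
We define the spreading rates $v_a=|\mu_a|\sigma_a$, written $v_Q$ for the phase and $v_P$ for the position. In case (L) we set $v_P=0$.

\section{Single Q-ball in the full quantum theory}
\label{sec:full}

In this section we make no truncation of the correlators. The main result is the following.

\begin{theorem}
\label{th:exact}
Assume (S1)--(S3). Let $\mathcal O(z)$ be a polynomial and $\hat{\mathcal O}$ its quantization in any ordering. Let $\zeta_a$ be independent standard normal variables. Then for all $t\ge0$,
\begin{equation}
\label{eq:exact}
\lan\hat{\mathcal O}(t)\ran=\mathbb E\,\mathcal O\Big(\exp\Big[\omega tT_0+\sqrt\alpha\,t\sum_av_a\zeta_aT_a\Big]z_0\Big)+O(\alpha(1+t)).
\end{equation}
In particular, with the same error,
\begin{align}
\Phi_1+i\Phi_2&=e^{-i\omega t}\exp\!\left[-\tfrac12\alpha t^2(v_Q^2-v_P^2\nabla^2)\right]f,\\
Q_\Phi(t)&=\omega\,\big\lan f,\exp\!\left[-\alpha t^2(v_Q^2-v_P^2\nabla^2)\right]f\big\ran .
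\label{eq:QPhi}
\end{align}
\end{theorem}

The last two formulas follow from the first because $T_0^2=-1$ and $\sum_iT_i^2=\nabla^2$. The right-hand side of \eqref{eq:QPhi} decreases strictly from $q$ to zero. Therefore
\begin{equation}
\label{eq:mono}
Q_\Phi(t_2)-Q_\Phi(t_1)\le C\alpha(1+t_2)\qquad\text{for }0\le t_1\le t_2 .
\end{equation}

For the proof, we separate off the motion of the zero modes. With $q_a=Q_a(z_0)$, define
\begin{equation}
h=\omega(Q-q)+\tfrac12\sum_a\mu_a(Q_a-q_a)^2,\qquad W=H-h,\qquad\hat W=\hat H-h(\hat Q).
\end{equation}
The operators $\hat W$ and $h(\hat Q)$ commute. We first show that the state remains close to the orbit $\mathbb Gz_0$. We then show that $\hat W$ has little effect there, and finally compute the evolution generated by $h(\hat Q)$.

We use the Weyl quantization $\Op(F)$, the anti-normal quantization $\Op^+(F)$ and the Husimi probability density $\rho_\psi$, where
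\begin{equation}
\Op^+(F)=\int\frac{dz}{(2\pi\alpha)^{\mathcal N}}F(z)|z\ran\lan z|=\Op(e^{\alpha\Delta_z/4}F),\qquad
\rho_\psi(z)=\frac{|\lan z|\psi\ran|^2}{(2\pi\alpha)^{\mathcal N}} .
\end{equation}
Reordering a polynomial changes it by $\alpha$ times a polynomial of lower degree. For a polynomial $P$, and for $F$ in a bounded subset of $C_c^\infty$, the Moyal formula and the Calder\'on-Vaillancourt theorem \cite{Zworski} give, in operator norm,
\begin{equation}
\label{eq:moyal}
\Op(F)=\Op^+(F)+O(\alpha),\qquad\frac1{i\alpha}[\Op(F),\Op(P)]=\Op(\{F,P\})+O(\alpha^2).
\end{equation}
The Cauchy-Schwarz inequality gives
\begin{equation}
\label{eq:CS}
|\lan\psi_1|\Op^+(F)|\psi_2\ran|^2\le\int|F|\rho_{\psi_1}\int|F|\rho_{\psi_2}.
\end{equation}
Since $\hat H$ is a Schr\"odinger operator with a confining polynomial potential, all the states below are Schwartz functions.

\subsection{Stability}

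Let $\delta(z)=\min\{1,\mathrm{dist}(z,\mathbb Gz_0)\}$.

\begin{lemma}
\label{lem:conf}
Let $\psi=U(\theta)e^{-is\hat W/\alpha}|z_0\ran$ with $|s|\le1/\alpha$. For each $p\ge0$,
\begin{equation}
\label{eq:conf}
\int\delta^2(1+|z|)^p\rho_\psi\le C\alpha .
\end{equation}
\end{lemma}

\begin{proof}
Give $\phi$ degree one and $\pi$ degree three. For a suitable $C_0$ we have $H+C_0\ge c(1+|\phi|^6+|\pi|^2)$. The anti-normal symbol of $(\hat H+C_0)^k$ is $(H+C_0)^k$ plus $\alpha$ times terms of degree below $6k$. For small $\alpha$ it is thus at least $\frac12(H+C_0)^k$. It follows that every moment of $\rho_\psi$ is bounded, uniformly over all states obtained from $|z_0\ran$ by a unitary commuting with $\hat H$.

For the same states $\lan(\hat H-E)^{2k}\ran=O(\alpha)$, and reordering gives $\int(H-E)^{2k}\rho_\psi=O(\alpha)$. Taking $k$ large, we see that the region $H>E+1$ contributes $O(\alpha)$ to \eqref{eq:conf}. The remaining region is compact, so it suffices to treat $p=0$.

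Consider the $\mathbb G$-invariant function
\begin{equation}
\mathcal L=H-E-\omega(Q-q)+b(Q-q)^2,\qquad2b>|\mu| .
\end{equation}
Write $v=v'+(Q'\cdot v)n_0$. The Hessian of $\mathcal L$ at $z_0$ is $v'\cdot Lv'+(2b+\mu)(Q'\cdot v)^2$, which is non-negative and vanishes only along the orbit. Hence $\mathcal L\ge c\delta^2$ in a tube around the orbit, and $\mathcal L>3c_0$ on its boundary for some $c_0>0$.

Let $\mathcal L_\alpha=\mathcal L+O(\alpha)$ be obtained by replacing $H$ with the Weyl symbol of $\hat H$. Choose a smooth non-decreasing function $j$ with $j(r)=r$ for $r\le c_0$ and $j$ constant for $r\ge2c_0$. Put $F=j(\mathcal L_\alpha)$ in the tube, and extend it by this constant outside.

The Weyl symbol of $\hat W$ is that of $\hat H$ minus $h$, up to a constant, so it Poisson-commutes with $F$. By \eqref{eq:moyal}, $d\lan\Op(F)\ran/ds=O(\alpha^2)$. Also, $U(\theta)$ commutes with $\Op(F)$, and $\lan z_0|\Op(F)|z_0\ran=O(\alpha)$. Thus $\int F\rho_\psi=O(\alpha)$ for $|s|\le1/\alpha$. The bound $F\ge c\delta^2-C\alpha$ completes the proof.
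\end{proof}

\subsection{Evolution of the mean field}

Every point of the orbit is a fixed point of the classical flow of $W$. The Hessian there is $L_W=L-\sum_a\mu_aQ_a'Q_a'^\T$. It annihilates both $e_a$ and $n_a$, and agrees with $L$ on $\mathcal V$. Consequently $M(s)=e^{sJL_W}$ preserves $\mathcal S$ and is bounded uniformly in $s$. This is the purpose of subtracting $h$: it removes the linear growth of the zero modes.

By (S3), points near the orbit can be written uniquely as $z=e^{\theta\cdot T}(z_0+v)$, with $e^{\theta\cdot T}\in\mathbb G$ and $v\in\mathcal S$ small. In these coordinates the flow of $W$ is
\begin{equation}
\dot\theta=O(|v|^2),\qquad\dot v=JL_Wv+O(|v|^2).
\end{equation}
Take a smooth cutoff $\chi(v)$ of small support, equal to one near $v=0$, and set
\begin{equation}
F_s(z)=\chi(v)\,\mathcal O\big(e^{\theta\cdot T}(z_0+M(s)v)\big).
\end{equation}
The $F_s$ form a bounded subset of $C_c^\infty$, and $|\partial_sF_s-\{F_s,W\}|\le C\delta^2$ uniformly in $s$.

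\begin{lemma}
\label{lem:egorov}
Suppose that $\psi_l(s)=e^{-is\hat W/\alpha}\psi_l$, for $l=1,2$, obey \eqref{eq:conf} and have bounded moments for $0\le s\le t$. Then
\begin{equation}
\lan\psi_1(t)|\hat{\mathcal O}|\psi_2(t)\ran=\lan\psi_1|\Op^+(F_t)|\psi_2\ran+O(\alpha(1+t)).
\end{equation}
\end{lemma}

\begin{proof}
The Weyl symbol of $\hat W$ is $W+O(\alpha)$. By \eqref{eq:moyal}, the derivative of $\lan\psi_1(s)|\Op(F_{t-s})|\psi_2(s)\ran$ is, up to $O(\alpha)$, the matrix element of $\Op^+$ of a function bounded by $C\delta^2$. It is therefore $O(\alpha)$, by \eqref{eq:CS} and \eqref{eq:conf}. Integrate from $0$ to $t$. At $s=t$ we may replace $\Op(F_0)$ by $\hat{\mathcal O}$ with an error $O(\alpha)$, because $|\mathcal O-F_0|\le C\delta^2(1+|z|)^p$ for some $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exact}]
The moment bounds make the claim trivial for $t>c/\alpha$, so let $t\le c/\alpha$ with $c$ small. By linearity we may assume that $\mathcal O(e^{\theta\cdot T}z)=e^{ik\cdot\theta}\mathcal O(z)$ for some weight $k$. Then $\hat{\mathcal O}\hat Q_a=(\hat Q_a-\alpha k_a)\hat{\mathcal O}$. Since $h$ is quadratic, we obtain the exact identity
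\begin{equation}
\label{eq:kerr}
e^{ith(\hat Q)/\alpha}\hat{\mathcal O}e^{-ith(\hat Q)/\alpha}=e^{i\beta t}U(\theta_t)^\dagger\hat{\mathcal O},\qquad(\theta_t)_a=\alpha t\mu_ak_a,
\end{equation}
where $\beta=k_0(\omega-\mu q)-\frac\alpha2\sum_a\mu_ak_a^2$.

Put $z_1=e^{\theta_t\cdot T}z_0$, so that $|z_1-z_0|\le C\alpha t$. Lemmas \ref{lem:conf} and \ref{lem:egorov} give
\begin{equation}
\lan\hat{\mathcal O}(t)\ran=e^{i\beta t}\lan z_1|\Op^+(F_t)|z_0\ran+O(\alpha(1+t)).
\end{equation}
Expand $F_t$ about $z_0$, where its value is $\mathcal O(z_0)$. The linear term contributes $O(\alpha t)$, since $|\lan z_1|\hat z-z_0|z_0\ran|\le C|z_1-z_0|$. By \eqref{eq:CS}, the remainder contributes $O(\alpha+\alpha^2t^2)$. Hence
\begin{equation}
\lan\hat{\mathcal O}(t)\ran=\mathcal O(z_0)\,e^{ik_0\omega t}\,\big\lan z_0\big|e^{i\sum_a(\theta_t)_a(\hat Q_a-q_a)/\alpha}\big|z_0\big\ran+O(\alpha(1+t)).
\end{equation}

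In a mode basis that diagonalizes the $T_a$, we have $\theta_t\cdot\hat Q/\alpha=\sum_j\gamma_j\hat N_j$ with $|\gamma_j|\le C\alpha t\le1$. In the state $|z_0\ran$ the occupation numbers $\hat N_j$ are independent Poisson variables, with means $\bar N_j$. The last expectation value is therefore
\begin{equation}
\label{eq:poisson}
\exp\sum_j\bar N_j(e^{i\gamma_j}-1-i\gamma_j).
\end{equation}
Let $y=\sum_j\bar N_j\gamma_j^2=\alpha t^2\sum_av_a^2k_a^2$. The exponent in \eqref{eq:poisson} has real part at most $-y/3$, and differs from $-y/2$ by at most $C\alpha ty$. So \eqref{eq:poisson} equals $e^{-y/2}$ up to $C\alpha t\,ye^{-y/3}=O(\alpha t)$. Finally, $\mathcal O(z_0)e^{ik_0\omega t-y/2}$ is the Gaussian average in \eqref{eq:exact}.
\end{proof}

\subsection{Late times}

Theorem \ref{th:exact} is informative for $t\ll1/\alpha$. To go further, we require the minimizing property by which Q-balls are usually defined \cite{Coleman}:
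\begin{itemize}
\item[(G)] The minimizers of $H$ at $Q=q$ are $z_0$ and its images under the symmetries of the regularized theory.
\end{itemize}
In case (L) these form finitely many $U(1)$ orbits. We now let $\delta$ refer to the whole set of minimizers.

\begin{theorem}
\label{th:late}
Assume (S1)--(S3) and (G). Then the Husimi density at time $t$ satisfies $\int\delta^2\rho\le C\alpha$ for all $t$. Moreover, for every $t_0$ and every $\mathcal T\ge\alpha^{-5/6}$,
\begin{equation}
\frac1{\mathcal T}\int_{t_0}^{t_0+\mathcal T}|Q_\Phi(t)|\,dt\le C\alpha^{1/3}.
\end{equation}
\end{theorem}

\begin{proof}
For large $b$ we have $\mathcal L\ge c\delta^2$ everywhere. Otherwise, since $K\to\infty$ at infinity, we could let $b\to\infty$ and extract a limit point outside the tubes with $Q=q$ and $H\le E$. This would contradict (G).

The operator $\hat{\mathcal L}$, built from $\hat H$ and $\hat Q$, commutes with $\hat H$, $\hat W$ and $U(\theta)$. Its initial expectation value is $O(\alpha)$. Reordering and the moment bounds give $\int\mathcal L\rho=O(\alpha)$. Thus \eqref{eq:conf} holds for all these evolutions with no restriction on time, which proves the first claim.

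Next, let $\mathcal O$ be linear and of weight $k$, so that $k_0=\pm1$. Let $\psi$ be the state at time $t_0$, and define $F_s$ near each orbit of minimizers. We use \eqref{eq:kerr}, Lemma \ref{lem:egorov} and the bound $|F_s-F_0|\le C\delta$ to get
\begin{equation}
|\lan\hat{\mathcal O}(t_0+s)\ran|\le|\lan U(\theta_s)\psi|\psi'\ran|+C(\sqrt\alpha+\alpha s),\qquad\psi'=\Op^+(F_0)\psi .
\end{equation}
The vector $\psi'$ has bounded norm and does not depend on $s$.

The overlaps $\lan U(\theta_s)\psi|U(\theta_{s'})\psi\ran$ are independent of $t_0$, because the charges are conserved. By \eqref{eq:poisson}, their modulus is at most $e^{-c\alpha(s-s')^2}$ for $|s-s'|\le c/\alpha$. For $\mathcal T\le c/\alpha$, Schur's test therefore bounds the norm of this Gram kernel on $L^2[0,\mathcal T]$ by $C\alpha^{-1/2}$. This gives $\int_0^{\mathcal T}|\lan U(\theta_s)\psi|\psi'\ran|^2ds\le C\alpha^{-1/2}$, and so
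\begin{equation}
\frac1{\mathcal T}\int_0^{\mathcal T}|\lan\hat{\mathcal O}(t_0+s)\ran|^2ds\le C\left(\frac1{\sqrt\alpha\,\mathcal T}+\alpha+\alpha^2\mathcal T^2\right).
\end{equation}
For $\mathcal T=\alpha^{-5/6}$ this is $O(\alpha^{1/3})$. Longer windows can be covered by windows of this length, and $|Q_\Phi|\le C|\lan\hat z\ran|^2$.
\end{proof}

The loss of the mean field therefore does not signal a decay of the Q-ball. Only its phase and position become uncertain. Brief revivals like those of \cite{WWG} are not excluded, but they can occupy only a vanishing fraction of the time.

\section{Single Q-ball in the Hartree approximation}
\label{sec:hartree}

We now solve \eqref{eq:hartree} in the same limit. The answer depends on three coefficients:
\begin{equation}
\begin{gathered}
A=\lan f,L_+f\ran=\int d^dx\,(4gf^6-2\lambda f^4),\\
B=\lan\partial_1f,L_-\partial_1f\ran\ge0,\qquad
D=\sum_j\lan\partial_1\partial_jf,L_+\partial_1\partial_jf\ran .
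\end{gathered}
\end{equation}
Let $\vartheta(\tau)$ and $\xi(\tau)$ solve
\begin{equation}
\label{eq:reduced}
\frac{d^2\vartheta}{d\tau^2}=-\mu\,(A\vartheta^2+d\,B\xi^2)\,\vartheta,\qquad
\frac{d^2\xi}{d\tau^2}=-\mu_P\,(B\vartheta^2+D\xi^2)\,\xi,
\end{equation}
with $\vartheta=\xi=0$ and initial velocities $v_Q$ and $v_P$ at $\tau=0$. In case (L), set $\xi\equiv0$. As we will see, $\alpha^{1/4}|\vartheta|$ and $\alpha^{1/4}|\xi|$ are the spreads in phase and position.

\begin{theorem}
\label{th:hartree}
Assume (S1)--(S3), and suppose that the solution of \eqref{eq:reduced} exists on $[0,\tau_0]$. Then, uniformly for $\tau=\alpha^{1/4}t\in[0,\tau_0]$,
\begin{equation}
\label{eq:QGH}
Q_G^{\rm H}(t)=\sqrt\alpha\left[q\,\vartheta(\tau)^2+\omega\|\nabla f\|^2\xi(\tau)^2\right]+O(\alpha^{3/4}).
\end{equation}
In case (L) with $A<0$, there is also a $c>0$ such that $Q_G^{\rm H}=O(\sqrt\alpha)$ for $0\le t\le c\,\alpha^{-1/2}$.
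\end{theorem}

No condition on resonances between the oscillating modes is needed.

\subsection{Reduction to the zero modes}

This subsection proves Theorem \ref{th:hartree}. Put $\eps=\alpha^{1/4}$, and sum over indices that appear both up and down.

Let $K_3(v)$ and $K_4(v,w)$ be the first and second directional derivatives of the matrix $K''$ at $z_0$. Differentiating $K''(e^{\theta\cdot T}z_0)=e^{\theta\cdot T}Le^{-\theta\cdot T}$ gives the Ward identities
\begin{equation}
\label{eq:ward}
K_3(e_a)=[T_a,L],\qquad K_4(e_a,e_b)+K_3(T_aT_bz_0)=[T_a,[T_b,L]] .
\end{equation}
We parametrize the Gaussian state by a vector $u$, row vectors $x^a$, and a matrix $\eta$ whose columns lie in $\mathcal S$:
\begin{equation}
\label{eq:ansatz}
\begin{aligned}
Y&=\eps\,T_a(z_0+\eps^2u)\,x^a+\eps^2\eta,\qquad z=z_0+\eps^2w,\\
w&=u+\tfrac12X^{ab}T_aT_bz_0+\eps\,T_a\eta\,x^{a\T},\qquad X^{ab}=x^ax^{b\T}.
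\end{aligned}
\end{equation}
For $(u,x,\eta)$ in a fixed ball and $\eps$ small, this is a change of variables. Indeed, the map to $w$ and the rescaled components of $Y$ is an $O(\eps)$ perturbation of an invertible triangular map. All error terms below are uniform on this ball. The initial data are
\begin{equation}
\label{eq:init}
x=O(\eps),\qquad u=O(\eps^2),\qquad\eta=O(1),\qquad p_a\equiv Q_a'^\T\eta=Q_a'^\T/\sqrt2+O(\eps^4).
\end{equation}

Since $\alpha=\eps^4$, we have
\begin{equation}
\Gamma=\eps^2X^{ab}e_ae_b^\T+\eps^3\left(e_ax^a\eta^\T+\eta\,x^{a\T}e_a^\T\right)+O(\eps^4).
\end{equation}
Expand $\mathcal K$ about $z_0$ and use \eqref{eq:ward}, together with $Le_a=0$ and $K_3(u)e_a=K_3(e_a)u$. With $\Xi=\frac12X^{ab}[T_a,[T_b,L]]$, we find
\begin{align}
\mathcal K'&=\eps^2\left[Lw-\tfrac12X^{ab}LT_aT_bz_0+\eps[T_a,L]\eta\,x^{a\T}\right]+O(\eps^4)\nonumber\\
&=\eps^2\left[Lu+\eps\,T_aL\eta\,x^{a\T}\right]+O(\eps^4),\\
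\mathcal K''&=L+\eps^2\left[K_3(u)+\Xi\right]+O(\eps^3),\\
\mathcal K''Y&=\eps^2L\eta+\eps^3\left(T_aLu+\Xi e_a\right)x^a+O(\eps^4).
\end{align}
Let $\mathcal D=\eps^{-1}e_a\dot x^a+\dot\eta$. The two Hartree equations become
\begin{align}
\dot u+\eps\,T_a\mathcal D\,x^{a\T}+\eps\,T_a\eta\,\dot x^{a\T}&=JLu+\eps\,T_aJL\eta\,x^{a\T}+O(\eps^2),\label{eq:one}\\
\mathcal D+\eps\,T_a(\dot u\,x^a+u\,\dot x^a)&=JL\eta+\eps\,(T_aJLu+J\Xi e_a)x^a+O(\eps^2).\label{eq:two}
\end{align}
This is a linear system for $(\dot u,\eps^{-1}\dot x,\dot\eta)$ with a uniformly invertible matrix, so these three quantities are $O(1)$. Then \eqref{eq:one} gives $\dot u=JLu+O(\eps)$. We insert this in \eqref{eq:two}, and the result back in \eqref{eq:one}:
\begin{equation}
\label{eq:clean}
\mathcal D=JL\eta+\eps\,J\Xi e_ax^a+O(\eps^2),\qquad\dot u=JLu+O(\eps^2).
\end{equation}
The order-$\eps$ couplings between the oscillating parts of $u$ and $\eta$, which could have been resonant, have cancelled.

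We now bound the variables in turn. Insert \eqref{eq:ansatz} in \eqref{eq:cons} and use $Q_c'\cdot T_av=-e_a\cdot Q_c''v$. All terms of orders $\eps^2$ and $\eps^3$ cancel except $\eps^2Q_c'\cdot u$, so $Q_c'\cdot u=O(\eps^2)$. The $n_a$ components of $u$ are thus $O(\eps^2)$, and its $e_a$ components change at a rate $O(\eps^2)$. Since $e^{tJL}$ is bounded on $\mathcal V$, we conclude that
\begin{equation}
\label{eq:ubound}
u=O(\eps^2(1+t)).
\end{equation}

The $\mathcal V$ component of $\eta$ obeys $\dot\eta_{\mathcal V}=JL\eta_{\mathcal V}+\eps\,\mathcal G(x)+O(\eps^2)$, where $\mathcal G$ is a cubic polynomial. Because $\dot x=O(\eps)$, the combination $\eta_{\mathcal V}+\eps(JL)^{-1}\mathcal G(x)$ obeys the homogeneous equation up to $O(\eps^2)$. Hence
\begin{equation}
\label{eq:etabound}
\eta_{\mathcal V}(t)=e^{tJL}\eta_{\mathcal V}(0)+O(\eps+\eps^2t).
\end{equation}

For the remaining components, note that $Q_c'\cdot Jv=-e_c\cdot v$ and
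\begin{equation}
e_c\cdot\Xi e_a=R_{cb,ae}X^{be},\qquad R_{cb,ae}=(T_cT_bz_0)\cdot L\,(T_aT_ez_0).
\end{equation}
Projecting \eqref{eq:clean} onto the $e_a$ and $n_a$ directions gives, with no sum in the first equation,
\begin{equation}
\label{eq:slow}
\dot x^a=\eps\mu_ap_a+O(\eps^2),\qquad\dot p_c=-\eps R_{cb,ae}X^{be}x^a+O(\eps^2).
\end{equation}

Drop the error terms for the moment. The initial rows $p_a$ are orthogonal, with lengths $\sigma_a$. By reflection symmetry, $R_{cb,ab}$ vanishes for each fixed $b$ unless $c=a$. The solution therefore has each $x^a$ along its own fixed unit vector, with amplitude $\vartheta$ for $a=0$ and $\xi$ for $a=i$. The first term of \eqref{eq:L} vanishes on the vectors $T_aT_bz_0$, so
\begin{equation}
R_{00,00}=A,\qquad R_{0i,0i}=B,\qquad\sum_jR_{ij,ij}=D .
\end{equation}
With $\tau=\eps t$, the equations for the amplitudes are precisely \eqref{eq:reduced}.

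Choose the ball so that it contains, with a margin, this solution on $[0,\tau_0]$ together with the free oscillation of $\eta_{\mathcal V}$. As long as the Hartree solution stays in the ball and $t\le\tau_0/\eps$, it is within $O(\eps)$ of this approximation. This follows from \eqref{eq:init}, \eqref{eq:ubound}, \eqref{eq:etabound} and Gronwall's inequality for \eqref{eq:slow}. For small $\eps$ it therefore cannot leave the ball. Finally,
\begin{equation}
Q_G^{\rm H}=\tfrac12\eps^2X^{ab}\,e_a\cdot Q''e_b+O(\eps^3),\qquad Q(e_0)=q,\qquad Q(e_i)=\omega\|\partial_if\|^2,
\end{equation}
which gives \eqref{eq:QGH}.

In case (L) with $A<0$, the function $\frac12\mu|p_0|^2+\frac14A|x^0|^4$ is negative definite, and by \eqref{eq:slow} it changes at a rate $O(\eps^2)$. Together with \eqref{eq:ubound} and \eqref{eq:etabound}, this keeps the solution in a fixed ball for $t\le c/\eps^2$ when $c$ is small. This proves the last statement. \hfill$\square$

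\subsection{Periodic charge exchange}

For $A\ne0$, define $\nu=(|\mu A|v_Q^2/2)^{1/4}$. Consider first case (L) with $A<0$, which includes the coarse-lattice example of Section \ref{sec:model}. The first equation of \eqref{eq:reduced} integrates to
\begin{equation}
\vartheta=\frac{v_Q}{\nu}\,\mathrm{sl}(\nu\tau).
\end{equation}
Here $\mathrm{sl}$ is the lemniscate sine, defined by $\mathrm{sl}''=-2\,\mathrm{sl}^3$, $\mathrm{sl}(0)=0$ and $\mathrm{sl}'(0)=1$. Its square has maximum one and period $\varpi=2\int_0^1(1-y^4)^{-1/2}dy\approx2.622$. At leading order the charge is thus exchanged periodically, with period and amplitude
\begin{equation}
\label{eq:period}
T_{ex}=\varpi\left(\frac{2}{\alpha\,\mu^3A\,\sigma_Q^2}\right)^{1/4},\qquad
\frac{Q_G^{\max}}{q}=\left(\frac{2\alpha\,\mu\,\sigma_Q^2}{A}\right)^{1/2}.
\end{equation}

In the second half of each period, the Hartree mean field regains an amount of charge of order $\alpha^{1/2}$. By \eqref{eq:mono}, the true mean field can regain at most $O(\alpha^{3/4})$ at these times. \emph{The exchange is therefore an artefact.} At later times the disagreement becomes of order one. At $t=c\,\alpha^{-1/2}$, the Hartree value of $Q_\Phi$ tends to $q$ as $\alpha\to0$, whereas the true value tends to $qe^{-c^2v_Q^2}$.

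More generally, \eqref{eq:QPhi} gives for the full theory
\begin{equation}
\label{eq:QGexact}
Q_G=\sqrt\alpha\,\tau^2\left(qv_Q^2+\omega\|\nabla f\|^2v_P^2\right)+O(\alpha^{3/4}).
\end{equation}
This is \eqref{eq:QGH} with the right-hand sides of \eqref{eq:reduced} deleted. The whole leading back-reaction on the zero modes in the Hartree approximation is thus spurious. The reason is geometric. The true state spreads along the curved orbit, which costs no energy. A Gaussian can only spread along its tangent, which leaves the orbit at second order.

No other Gaussian scheme can cure this. A Gaussian state with mean $z$ and covariance $\Sigma$ has $Q_G=\frac12\tr(Q''\Sigma)$ and
\begin{equation}
\mathrm{Var}\,\hat Q=Q''z\cdot\Sigma\,Q''z+\tfrac12\tr\big[(Q''\Sigma)^2\big]-\frac{\mathcal N\alpha^2}4\ \ge\ \frac{Q_G^2}{\mathcal N}-\frac{\mathcal N\alpha^2}4 .
\end{equation}
The inequality is Cauchy-Schwarz for the matrix $\Sigma^{1/2}Q''\Sigma^{1/2}$. In the full theory $\mathrm{Var}\,\hat Q=\alpha\sigma_Q^2$ is conserved, and $Q_G\gg\sqrt\alpha$ for $\alpha^{-1/4}\ll t\ll\alpha^{-1}$. No Gaussian state reproduces both of these values.

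\subsection{Thick-wall and thin-wall Q-balls}

We now include translations, and evaluate the coefficients on the continuum profile in $d=2$. By Section \ref{sec:model}, the conclusions carry over to case (F) with a large box and cutoff.

Let $f_T$ be the positive solution of $-\nabla^2f_T+f_T-f_T^3=0$, and write $N_T=\int f_T^2$ and $S_T=\int f_T^6$. As $\kappa\to0$, the rescaled profile $\sqrt\lambda\,f(\mathbf x/\kappa)/\kappa$ tends to $f_T$. Moreover,
\begin{equation}
\lambda\int f^2=N_T+\frac23\frac{g\kappa^2}{\lambda^2}S_T+o(\kappa^2),
\end{equation}
and this expansion may be differentiated in $\kappa^2$ \cite{LRN}. Using $\int f_T^4=2N_T$, we obtain
\begin{equation}
\sigma_Q^2\simeq q\simeq\frac{mN_T}{\lambda},\qquad A\simeq-\frac{4\kappa^2q}{m},\qquad
\frac1\mu\simeq\frac1\lambda\left(N_T-\frac{4gm^2}{3\lambda^2}S_T\right).
\end{equation}
The last expression is negative, since $S_T>4N_T$ by Cauchy-Schwarz and $gm^2/\lambda^2>3/16$. Thick-wall Q-balls therefore satisfy (S2) and have $A<0$. By scaling, $\|\nabla f\|^2$ and $v_P^2$ are $O(\kappa^2)$, while $B=O(\kappa^4)$ and $D=O(\kappa^6)$.

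Set $\vartheta=v_Qy_1/\nu$ and $\xi=v_Py_2/\nu$, and use $\nu\tau$ as the time variable. Then $y_1$ and $y_2$ start from zero with unit velocity, and
\begin{equation}
y_1''=-2y_1^3+\beta_1y_2^2y_1,\qquad y_2''=-(\beta_2y_1^2+\beta_3y_2^2)y_2 .
\end{equation}
The leading term of \eqref{eq:QGH} is $Q_G^{\max}(y_1^2+\beta_0y_2^2)$. The coefficients are
\begin{equation}
\beta_0=\frac{\omega\|\nabla f\|^2v_P^2}{qv_Q^2},\quad
\beta_1=\frac{2|\mu|Bv_P^2}{\nu^4},\quad
\beta_2=\frac{\mu_PBv_Q^2}{\nu^4},\quad
\beta_3=\frac{\mu_PDv_P^2}{\nu^4}.
\end{equation}
Since $\nu^4$ is of order $\kappa^2$, all four are $O(\kappa^2)$ or smaller. Over any fixed number of periods, continuous dependence on parameters gives $y_1^2+\beta_0y_2^2=\mathrm{sl}^2(\nu\tau)+O(\kappa^2)$. Thick-wall Q-balls thus show the exchange \eqref{eq:period} even when they are free to move, with
\begin{equation}
T_{ex}\simeq\varpi\left(\frac{m}{2\alpha|\mu|^3\kappa^2q^2}\right)^{1/4}.
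\end{equation}
Here $\alpha$ is taken small after $\kappa$ and the regularization are fixed. The exchange again contradicts \eqref{eq:mono}.

The behaviour is different when $A>0$, in either regularization. Since $\mu<0$ and $B\ge0$, equation \eqref{eq:reduced} implies $(d\vartheta/d\tau)^2\ge v_Q^2+\frac12|\mu|A\vartheta^4$. The solution therefore becomes unbounded no later than
\begin{equation}
\tau_*=\frac1\nu\int_0^\infty\frac{dy}{\sqrt{1+y^4}}=\frac{\varpi}{\sqrt2\,\nu}.
\end{equation}
By Theorem \ref{th:hartree}, for small enough $\alpha$ the ratio $Q_G^{\rm H}/\sqrt\alpha$ exceeds any given number before the time $\tau_*\alpha^{-1/4}$. In the full theory this ratio stays bounded up to that time, by \eqref{eq:QGexact}. The runaway is a second artefact.

It remains to locate the two signs of $A$. Let $I_4=\lambda\int f^4$ and $\varrho=g\int f^6/I_4$, so that $A=2I_4(2\varrho-1)$. The Derrick identity and the field equation integrated against $f$ give
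\begin{equation}
2\kappa^2\int f^2=I_4\left(1-\tfrac23\varrho\right),\qquad\|\nabla f\|^2=I_4\left(\tfrac12-\tfrac23\varrho\right).
\end{equation}
If $\varrho\le\frac12$, the inequality $(\int f^4)^2\le\int f^2\int f^6$ yields $2g\kappa^2/\lambda^2\le\varrho(1-\frac23\varrho)\le\frac13$. If $\varrho\ge\frac12$, the sharp inequality $\int f^4\le(2/N_T)\|\nabla f\|^2\int f^2$ \cite{Weinstein} yields $\lambda\int f^2\ge3N_T$. Consequently,
\begin{equation}
A>0\ \ \text{if}\ \ \omega^2<m^2-\frac{\lambda^2}{6g},\qquad\qquad A<0\ \ \text{if}\ \ q<\frac{3\omega N_T}{\lambda}.
\end{equation}
For the fiducial model, the first range is $1/\sqrt2<\omega<\sqrt5/3$. Condition (S2) holds near $\omega_-$, because the logarithmic derivative of $\int f^2$ with respect to $\kappa^2$ tends to $+\infty$ there \cite{LRN}. The runaway therefore occurs for classically stable thin-wall Q-balls.

The period and amplitude in \eqref{eq:period} both grow as $A$ approaches zero from below. This resembles the growth of both with decreasing $\omega$ reported in \cite{XSTZ}. The comparison is only qualitative, since those data have $\alpha=1$ and our relative errors are $O(\alpha^{1/4})$. In particular, Theorem \ref{th:hartree} does not describe the quiet evolution found there at $\omega=0.78$ and $\alpha=1$.

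\section{Summary and conclusions}
\label{sec:summary}

We have determined the evolution of a single Q-ball near the classical limit, both in the full regularized quantum theory and in the inhomogeneous Hartree approximation. In the full theory, the spread in charge and momentum of the initial state dephases the mean field on the time scale $\alpha^{-1/2}$. The Q-ball itself survives, and does so for all times if it minimizes the energy at fixed charge. The initial flow of charge into the quantum modes seen in Hartree simulations is therefore physical.

The periodic return of the charge is not physical in this regime. It comes from a quartic potential that the Gaussian truncation generates for the zero modes, which becomes important at times of order $\alpha^{-1/4}$. Depending on the sign of $A$, the same potential can instead cause a runaway. Formula \eqref{eq:period} can be tested with existing Hartree codes by varying $\alpha$, and \eqref{eq:QPhi} provides a benchmark for schemes that go beyond the Hartree approximation.

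Our estimates hold for small $\alpha$ at fixed volume and cutoff. They are not uniform in the continuum limit, and they do not determine the dynamics at $\alpha=1$. We have also not treated collisions or charge-swapping Q-balls, for which the relative phase and separation are not symmetry directions. It would be interesting to learn whether the quenching of the exchange in collisions \cite{XSTZ}, and the Hartree instability windows of \cite{TW,SXZ}, can also be traced to the zero modes.

\end{document}
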